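\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Cluster tilting over a local algebra in every characteristic}
\author{Claude}
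\date{Autonomous unpublished manuscript}

\begin{abstract}
Marczinzik and Owens showed by computer that, in characteristic zero, the local algebra $\K\langle a,b\rangle/(a^2,\ ab+b^2+b^2a)$ has a $2$-cluster tilting module. They asked for a proof by hand which is valid over every field. We give such a proof. Namely, we identify the five summands of the module and reduce the statement to two pairs of matrices and one short exact sequence.

The reduction uses a general criterion: an $n$-precluster tilting module $M$ without $\tau_n$-periodic summands is $n$-cluster tilting if and only if the radical of the algebra has a resolution of length at most $n-1$ by modules in $\add M$.

Marczinzik and Owens also asked whether a precluster tilting module is cluster tilting precisely when its endomorphism algebra has Cartan determinant one. We show that the answer is negative for every $n$ and every field.
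\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster tilting modules were introduced by Iyama \cite{Iya07a}, \cite{Iya07b} as the setting for higher Auslander--Reiten theory. Many algebras are known to have an $n$-cluster tilting module with $n\geq 2$, but local examples have been hard to find. The first one is due to Marczinzik and Owens \cite{MO25}. It uses the following algebra, which was found in experiments of Geuenich and Marczinzik.

\begin{definition}\label{def Lambda}
For a field $\K$, we put
\[
  \Lambda=\K\langle a,b\rangle/(a^2,\ ab+b^2+b^2a).
\]
This is a local algebra of dimension $6$, see Lemma \ref{lem basis}. We write $S$ for its simple module.
\end{definition}

The main theorem of \cite{MO25} says that $\bigoplus_{j=0}^4\tau_2^jD\Lambda$ is $2$-cluster tilting when $\K$ has characteristic zero. It is proved by computing the endomorphism algebra, which has dimension $165$, by machine. An earlier computation of Solberg, reported in \cite{MO25}, treats a fixed finite field. In \cite[Sec.~2]{MO25} the authors ask for a human proof which covers all fields. Our first result provides one.

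\begin{mainthm}\label{thm A}
Let $\K$ be any field. The modules $\tau_2^jD\Lambda$ for $j=0,\ldots,4$ are
\[
  D\Lambda,\qquad \tau^-S,\qquad \Lambda/ba\Lambda,\qquad \tau S,\qquad \Lambda .
\]
They are indecomposable of dimensions $6,8,5,8,6$. Their direct sum is the unique basic $2$-cluster tilting $\Lambda$-module.
\end{mainthm}

The proof has two steps. We first show that the module is precluster tilting in the sense of Iyama and Solberg \cite{IS18}. The second step is to show that the endomorphism algebra has finite global dimension. The following criterion does this without computing the endomorphism algebra.

\begin{mainthm}\label{thm B}
Let $A$ be a finite dimensional algebra and $M$ an $n$-precluster tilting module such that $\tau_n^jM=0$ for $j\gg0$. Then $M$ is $n$-cluster tilting if and only if there is an exact sequence
\[
  0\to M_{n-1}\to\cdots\to M_0\to\rad A\to0
\]
with each $M_i$ in $\add M$.
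\end{mainthm}

For a cluster tilting module with endomorphism algebra $\Gamma$, Iyama showed that $\Ext^{n+1}_\Gamma(-,\Gamma)$ acts on the simple modules at non-projective summands in the way that $\tau_n$ acts on the summands \cite{Iya07a}, \cite{Iya07b}. Theorem \ref{thm B} comes from using this idea before the global dimension is known to be finite.

A different test was proposed in \cite[Sec.~2]{MO25} on the basis of experiments. There it is asked whether a precluster tilting module is cluster tilting if and only if its endomorphism algebra has Cartan determinant one. Our last result answers this question, even under the hypothesis of Theorem \ref{thm B}.

\begin{mainthm}\label{thm C}
Let $\K$ be any field and $n\geq1$. There is a connected $\K$-algebra $A$, not self-injective, with a basic $n$-precluster tilting module $M$ such that
\begin{enumerate}[label=\alph*)]
\item $\tau_n^2M=0$,
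\item $\End_A(M)$ has Cartan determinant one,
\item $M$ is not $n$-cluster tilting.
\end{enumerate}
\end{mainthm}

We do not settle the conjecture of \cite{MO25} on commutative local algebras, nor their problem of finding local examples of unbounded dimension.

Section \ref{sec prelim} collects the results that we quote. Theorem \ref{thm B} is proved in Section \ref{sec criterion}, Theorem \ref{thm A} in Section \ref{sec local}, and Theorem \ref{thm C} in Section \ref{sec Cartan}. Section \ref{sec questions} lists what remains open.

\section{Preliminaries}\label{sec prelim}

Algebras are finite dimensional over a field $\K$. Modules are finitely generated right modules unless stated otherwise. We write $D=\Hom_\K(-,\K)$ and $\nu=D\Hom_A(-,A)$.

\subsection{Cluster tilting and precluster tilting}

Let $n\geq1$, and put $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$. If $Q_\bullet\to X$ is a minimal projective resolution, then $\tau_nX$ is the kernel of $\nu Q_n\to\nu Q_{n-1}$. A module $M$ is \emph{$n$-rigid} if $\Ext^i_A(M,M)=0$ for $0<i<n$.

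\begin{definition}[{\cite{Iya07a}, \cite{IS18}}]
A module $M$ is \emph{$n$-cluster tilting} if
\begin{align*}
  \add M&=\{\,X\mid \Ext^i_A(X,M)=0\text{ for }0<i<n\,\}\\
        &=\{\,X\mid \Ext^i_A(M,X)=0\text{ for }0<i<n\,\}.
\end{align*}
It is \emph{$n$-precluster tilting} if it is $n$-rigid and $\add M$ contains $A$, $DA$, $\tau_nM$ and $\tau_n^-M$.
\end{definition}

\begin{theorem}[Iyama]\label{thm Iyama}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item An $n$-rigid module $M$ with $A\oplus DA\in\add M$ is $n$-cluster tilting if and only if $\gldim\End_A(M)\leq n+1$.
\item Every $n$-cluster tilting module is $n$-precluster tilting.
\item If $M$ is $n$-precluster tilting, then $\tau_n$ is a bijection from the isomorphism classes of non-projective indecomposable summands of $M$ to those of non-injective indecomposable summands.
\end{enumerate}
\end{theorem}

Part a) is the higher Auslander correspondence \cite{Iya07b}. Part b) follows from \cite[Thm.~2.3]{Iya07a}. Part c) follows from \cite[Thm.~1.4.1]{Iya07a}; see also \cite{IS18}.

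\subsection{Gorenstein algebras}\label{subsec Gor}

An algebra $\Gamma$ is \emph{Gorenstein} if it has finite injective dimension on both sides. We use two standard facts about such an algebra.
\begin{enumerate}[label=\alph*)]
\item A module has finite projective dimension if and only if it has finite injective dimension.
\item The functor $\RHom_\Gamma(-,\Gamma)$ is a duality between $D^b(\modd\Gamma)$ and $D^b(\modd\Gamma^{\mathrm{op}})$. It restricts to a duality between the categories of perfect complexes.
\end{enumerate}

\section{From precluster tilting to cluster tilting}\label{sec criterion}

This section proves Theorem \ref{thm B}.

\begin{setup}\label{setup precluster}
Let $M$ be a basic $n$-precluster tilting $A$-module. Put $\Gamma=\End_A(M)$ and $F=\Hom_A(M,-)$. For $X\in\add M$, the $\Gamma$-module $FX$ is projective and $I_X=D\Hom_A(X,M)$ is injective. If $X$ is indecomposable, then $S_X$ denotes the top of $FX$, which is also the socle of $I_X$. For a projective $A$-module $Q$ we have $F\nu Q\cong I_Q$.
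\end{setup}

The first lemma is contained in \cite{IS18}. We include the argument.

\begin{lemma}\label{lem sequence}
Let $X\in\add M$ have minimal projective resolution $Q_\bullet$. There is an exact sequence
\begin{equation}\label{eq injres}
  0\to F\tau_nX\to I_{Q_n}\to\cdots\to I_{Q_0}\to I_X\to0 .
\end{equation}
Consequently, $\Gamma$ has injective dimension at most $n+1$ on both sides.
\end{lemma}

\begin{proof}
Since $M$ is $n$-rigid, the sequence
\[
  0\to\Hom_A(X,M)\to\Hom_A(Q_0,M)\to\cdots\to\Hom_A(Q_n,M)
\]
is exact. Apply $D$. The leftmost map becomes $F\nu Q_n\to F\nu Q_{n-1}$, and its kernel is $F\tau_nX$. This gives \eqref{eq injres}.

The modules $I_{Q_i}$ are projective and injective. So \eqref{eq injres} is both a projective resolution of $I_X$ and an injective resolution of $F\tau_nX$. By Theorem \ref{thm Iyama}(c), each indecomposable summand of $M$ is injective or has the form $\tau_nX$. The last claim follows.
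\end{proof}

\begin{lemma}\label{lem propagate}
Let $X$ be a non-projective indecomposable summand of $M$. If $\pd S_{\tau_nX}<\infty$, then $\pd S_X<\infty$.
\end{lemma}

\begin{proof}
We compute $\Ext^*_\Gamma(S_X,FY)$ for each indecomposable summand $Y$ of $M$. Note that $\Hom_\Gamma(S_X,I_Q)=0$ for every projective $A$-module $Q$, because $X$ is not projective.

If $Y$ is injective, then $FY$ has the form $I_Q$, so all the groups vanish. Otherwise $Y=\tau_nX'$ for a unique non-projective indecomposable summand $X'$. By \eqref{eq injres}, the groups vanish outside degree $n+1$, and
\[
  \Ext^{n+1}_\Gamma(S_X,FY)\cong\Hom_\Gamma(S_X,I_{X'}).
\]
This is zero unless $X'\cong X$.

Hence $\RHom_\Gamma(S_X,\Gamma)\cong L[-n-1]$ for a left $\Gamma$-module $L$ whose composition factors are all isomorphic to $DS_{\tau_nX}$. The algebra $\Gamma$ is Gorenstein by Lemma \ref{lem sequence}. By \ref{subsec Gor}(a), the module $S_{\tau_nX}$ has finite injective dimension. So $DS_{\tau_nX}$ has finite projective dimension, and $L$ is perfect. By \ref{subsec Gor}(b), the module $S_X$ is perfect.
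\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
We may assume that $M$ is basic.

Suppose that $M$ is $n$-cluster tilting. Applying $F$ to an injective copresentation of $\rad A$ shows that $F\rad A$ is the kernel of a map between projective $\Gamma$-modules. Since $\gldim\Gamma\leq n+1$, it has a projective resolution $FM_\bullet$ of length at most $n-1$. Since $A\in\add M$, the corresponding complex $M_\bullet\to\rad A$ is exact.

Conversely, suppose that the sequence exists. Put $K_0=\rad A$, and break the sequence into short exact sequences
\[
  0\to K_{j+1}\to M_j\to K_j\to0,
\]
so that $K_{n-1}\cong M_{n-1}$. For $1\leq j\leq n-1$, rigidity gives injections
\[
  \Ext^1_A(M,K_j)\hookrightarrow\Ext^2_A(M,K_{j+1})\hookrightarrow\cdots
  \hookrightarrow\Ext^{n-j}_A(M,M_{n-1})=0 .
\]
So the sequence stays exact under $F$, and $\pd F\rad A<\infty$.

Let $Q$ be an indecomposable projective $A$-module. A map from an indecomposable module to $Q$ is either an isomorphism or has image in $\rad Q$. Hence $S_Q\cong FQ/F\rad Q$, and $\pd S_Q<\infty$.

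Now let $X$ be any indecomposable summand of $M$. By the hypothesis and Theorem \ref{thm Iyama}(c), some $\tau_n^jX$ is indecomposable projective. Repeated use of Lemma \ref{lem propagate} gives $\pd S_X<\infty$. So $\Gamma$ has finite global dimension. This dimension then equals the injective dimension of $\Gamma$, which is at most $n+1$. Theorem \ref{thm Iyama}(a) completes the proof.
\end{proof}

\section{The local algebra}\label{sec local}

This section proves Theorem \ref{thm A}. Subsection \ref{subsec mult} describes $\Lambda$ and its dual. Subsection \ref{subsec pairs} computes the $\tau_2$-orbit of $D\Lambda$. Subsection \ref{subsec proof A} checks the hypotheses of Theorem \ref{thm B}.

\subsection{Multiplication and duality}\label{subsec mult}

\begin{setup}
Let $\K$ be any field and let $\Lambda$ be as in Definition \ref{def Lambda}. Let $J$ be the ideal generated by $a$ and $b$, and put
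\[
  c=a+b,\qquad s=b^2a .
\]
The second relation then reads $cb=-s$.
\end{setup}

\begin{lemma}\label{lem basis}
The elements $1,a,b,ba,b^2,s$ form a basis of $\Lambda$, and $\Lambda$ is local with radical $J$. Multiplication is given by the following table.
\begin{equation}\label{eq table}
\begin{array}{c|cccccc}
 y  & 1 & a      & b      & ba & b^2 & s\\ \hline
 ay & a & 0      & -b^2-s & -s & 0   & 0\\
 by & b & ba     & b^2    & s  & 0   & 0\\
 cy & c & ba     & -s     & 0  & 0   & 0\\
 yc & c & -b^2-s & ba+b^2 & 0  & s   & 0
\end{array}
\end{equation}
Moreover, $baJ=0$ and $Jb^2=0$.
\end{lemma}

\begin{proof}
The element $g=1+a$ is a unit, and $ab=-b^2g$. Multiplying by $a$ on the left gives $ab^2=0$. On the other hand,
\[
  ab^2=-b^2gb=-b^2(b+ab)=-b^3+b^4g,
\]
so $b^3=b^4g$. Multiplying by $b^2$ on the right gives $b^5=b^6$, and multiplying by $b^2$ on the left gives $b^5=b^6g$. Thus $e=b^5$ satisfies $eb=e$ and $ea=0$. It follows that $0=eab=-eb^2g=-e$. Hence $b^3=b^4g=b^5g^2=0$.

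The relations now show that the six elements span $\Lambda$, that the table holds, and that $J^4=0$. The first two rows of the table define two operators on a six dimensional vector space. Evaluation on the six basis vectors shows that these operators satisfy both relations. So the space is a cyclic left $\Lambda$-module, and the six elements are linearly independent. The last assertion follows from $a^2=ab^2=b^3=0$ and $bab=-b^3g=0$.
\end{proof}

Let $\hat 1,\hat a,\hat b,\widehat{ba},\widehat{b^2},\hat s$ be the dual basis of $D\Lambda$. The right action is $(fx)(y)=f(xy)$. Transposing the first two rows of \eqref{eq table} gives
\begin{equation}\label{eq dual table}
\begin{array}{c|cccccc}
 f  & \hat 1 & \hat a & \hat b & \widehat{ba} & \widehat{b^2} & \hat s\\ \hline
 \rule{0pt}{2.8ex}
 fa & 0 & \hat 1 & 0      & 0      & -\hat b & -\hat b-\widehat{ba}\\
 fb & 0 & 0      & \hat 1 & \hat a & \hat b  & \widehat{ba}
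\end{array}
\end{equation}
So $D\Lambda$ is generated by $\hat s$ and $\widehat{b^2}$. The submodule $\hat s\Lambda$ is spanned by the five basis vectors other than $\widehat{b^2}$. Since $\hat s\,ba=0$, we obtain
\begin{equation}\label{eq middle}
  \Lambda/ba\Lambda\;\cong\;\hat s\Lambda\;=\;D(\Lambda/\Lambda b^2).
\end{equation}

\begin{lemma}\label{lem sigma}
There is an anti-automorphism $\sigma$ of $\Lambda$ with $\sigma(a)=-a$ and $\sigma(b)=c$. It satisfies $\sigma^2=\mathrm{id}$.
\end{lemma}

\begin{proof}
The formulas define an anti-automorphism of the free algebra which exchanges $b$ and $c$. It fixes $a^2$ and sends $cb+b^2a$ to $cb-ac^2$. In $\Lambda$ we have $c^2=ba-s$, so $ac^2=-s=cb$.
\end{proof}

For a right module $Y$, let $Y^\vee$ be $DY$ with the right action $(fx)(y)=f(y\sigma(x))$. This is a duality on $\modd\Lambda$ with $Y^{\vee\vee}\cong Y$, $\Lambda^\vee\cong D\Lambda$ and $S^\vee\cong S$.

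\subsection{Two exact pairs}\label{subsec pairs}

\begin{setup}
An $r\times q$ matrix $\varphi$ over $\Lambda$ acts on columns from the left and on rows from the right. We write $C(\varphi)=\Lambda^r/\varphi\Lambda^q$ for its cokernel on columns. We write $\varphi^\dagger$ for the matrix obtained by transposing $\varphi$ and applying $\sigma$ to each entry.
\end{setup}

\begin{definition}
An \emph{exact pair} $(\varphi,\psi)$ consists of two matrices with entries in $J$ such that the sequences of columns and of rows
\[
  \Lambda^p\xrightarrow{\ \psi\cdot\ }\Lambda^q\xrightarrow{\ \varphi\cdot\ }\Lambda^r,
  \qquad
  \Lambda^r\xrightarrow{\ \cdot\varphi\ }\Lambda^q\xrightarrow{\ \cdot\psi\ }\Lambda^p
\]
are exact, and in each sequence the kernel of the first map consists of vectors with entries in $J$.
\end{definition}

\begin{lemma}\label{lem pair}
If $(\varphi,\psi)$ is an exact pair, then so is $(\psi^\dagger,\varphi^\dagger)$, and
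\[
  \Ext^1_\Lambda(C(\varphi),\Lambda)=0,\qquad
  \tau_2C(\varphi)\cong D(\Lambda^p/\Lambda^q\psi)\cong C(\psi^\dagger)^\vee .
\]
\end{lemma}

\begin{proof}
The sequence of columns is the beginning of a minimal projective resolution of $C(\varphi)$. Applying $\Hom_\Lambda(-,\Lambda)$ gives the sequence of rows. So $\Ext^1_\Lambda(C(\varphi),\Lambda)=0$ and $\Tr\Omega C(\varphi)=\Lambda^p/\Lambda^q\psi$. The operation $\dagger$ exchanges rows with columns and reverses products, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem two pairs}
The following are exact pairs:
\[
  \varphi_1=\begin{pmatrix}c&0\\ b&c\end{pmatrix},\quad
  \psi_1=\begin{pmatrix}ba&b^2\\ b&0\end{pmatrix};
  \qquad
  \varphi_2=\begin{pmatrix}a\\ b\end{pmatrix},\quad
  \psi_2=\begin{pmatrix}b^2\end{pmatrix}.
\]
Moreover, $C(\varphi_1)\cong D\Lambda$ and $\dim C(\varphi_2)=8$.
\end{lemma}

\begin{proof}
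Table \eqref{eq table} gives $\varphi_1\psi_1=0$.

\emph{The first pair on columns.} By \eqref{eq dual table} we have $\hat sc+\widehat{b^2}b=0$ and $\widehat{b^2}c=0$. So the generators $\hat s,\widehat{b^2}$ define a surjection $C(\varphi_1)\to D\Lambda$. Left multiplication by $c$ has rank $3$ and $\varphi_1$ is triangular, so $\varphi_1\cdot$ has rank at least $6$. Hence it has rank $6$, and $C(\varphi_1)\cong D\Lambda$. The image of $\psi_1\cdot$ has the basis
\[
  \begin{pmatrix}ba\\ b\end{pmatrix},\
  \begin{pmatrix}0\\ ba\end{pmatrix},\
  \begin{pmatrix}0\\ b^2\end{pmatrix},\
  \begin{pmatrix}0\\ s\end{pmatrix},\
  \begin{pmatrix}b^2\\ 0\end{pmatrix},\
  \begin{pmatrix}s\\ 0\end{pmatrix}.
\]
The two ranks add up to $12$, so the sequence is exact.

\emph{The first pair on rows.} Right multiplication by $c$ has rank $4$, so $\cdot\varphi_1$ has rank at least $8$. The image of $\cdot\psi_1$ has the basis
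\begin{equation}\label{eq rows}
  (ba,b^2),\quad (b,0),\quad (b^2,0),\quad (s,0).
\end{equation}
The two ranks add up to at least $12$, so the sequence is exact.

\emph{The kernel conditions.} If $\psi_1\binom xy=0$, then $bx=0$, so $x\in J$. Then $bax=0$, so $b^2y=0$ and $y\in J$. If $(x,y)\varphi_1=0$, then $yc=0$, so $y$ lies in the span of $ba$ and $s$. Then $yb=0$, so $xc=0$ and $x\in J$.

\emph{The second pair.} By \eqref{eq table}, the kernel of $\varphi_2\cdot$ is spanned by $b^2$ and $s$, so it equals $b^2\Lambda$. In particular $\dim C(\varphi_2)=12-4=8$. The kernel of $\cdot\psi_2$ is $J=\Lambda a+\Lambda b$. The kernel conditions hold because $b^2\neq0$ and $a,b$ are linearly independent modulo $J^2$.
\end{proof}

We now put
\[
  X_0=C(\varphi_1),\quad X_1=C(\varphi_2),\quad X_2=C(\psi_2^\dagger),\quad
  X_3=C(\psi_1^\dagger),\quad X_4=\Lambda .
\]
The module $X_1$ has two generators $u_1,u_2$ subject to the single relation
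\begin{equation}\label{eq X1}
  u_1a+u_2b=0 .
\end{equation}

\begin{proposition}\label{prop orbit}
For $0\leq j\leq3$ we have $\Ext^1_\Lambda(X_j,\Lambda)=0$ and $\tau_2X_j\cong X_{j+1}$. Moreover,
\[
  X_0\cong D\Lambda,\qquad X_1\cong\tau^-S,\qquad X_2\cong\Lambda/ba\Lambda,\qquad X_3\cong\tau S .
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem pair} and \ref{lem two pairs} give the vanishing of $\Ext^1$ and the description of $X_0$.

The module $\tau_2X_0$ consists of the elements of $(D\Lambda)^2$ which vanish on the four rows \eqref{eq rows}. It has dimension $8$ and contains
\[
  w=(0,\hat s),\qquad z=(-\widehat{ba},\widehat{b^2}).
\]
The submodule $w\Lambda$ has dimension $5$ and lies in the second coordinate. The projection of $z\Lambda$ to the first coordinate has the basis $\widehat{ba},\hat a,\hat 1$. So $w$ and $z$ generate $\tau_2X_0$. By \eqref{eq dual table} we have $wc=(0,-\hat b)=za$, that is,
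\[
  (w-z)a+wb=0 .
\]
By \eqref{eq X1} there is a surjection $X_1\to\tau_2X_0$. It is bijective because both modules have dimension $8$. Lemma \ref{lem pair} also gives $\tau_2X_0\cong X_3^\vee$, so $X_3\cong X_1^\vee$.

Next, $\psi_2^\dagger=c^2=ba-s$ and $(1+b)(ba-s)=ba$. Left multiplication by the unit $1+b$ therefore induces $X_2\cong\Lambda/ba\Lambda$. By Lemma \ref{lem pair} and \eqref{eq middle},
\[
  \tau_2X_1\cong D(\Lambda/\Lambda b^2)\cong X_2 .
\]
Applying Lemma \ref{lem pair} to $(\psi_2^\dagger,\varphi_2^\dagger)$ and $(\psi_1^\dagger,\varphi_1^\dagger)$ gives
\[
  \tau_2X_2\cong X_1^\vee\cong X_3,\qquad \tau_2X_3\cong X_0^\vee\cong\Lambda .
\]

Finally, $\cdot\varphi_2$ is a minimal presentation of the simple left module $DS$. So $X_1\cong\Tr DS=\tau^-S$. The duality $(-)^\vee$ exchanges $\tau$ and $\tau^-$, whence $X_3\cong\tau S$.
\end{proof}

\subsection{The cluster tilting module}\label{subsec proof A}

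\begin{setup}
We keep the notation above and put $M=X_0\oplus\cdots\oplus X_4$.
\end{setup}

\begin{lemma}\label{lem precluster}
The module $M$ is $2$-precluster tilting.
\end{lemma}

\begin{proof}
By Proposition \ref{prop orbit}, $\add M$ contains $\Lambda$, $D\Lambda$ and $\tau_2M$.

Let $0\leq i\leq3$ and let $Q_\bullet\to X_i$ be a minimal projective resolution. Since $\Ext^1_\Lambda(X_i,\Lambda)=0$, the sequence
\begin{equation}\label{eq begin inj}
  0\to X_{i+1}\to\nu Q_2\to\nu Q_1\to\nu Q_0
\end{equation}
is exact. The beginning of the minimal injective resolution of $X_{i+1}$ is a direct summand of it. Hence $\tau_2^-X_{i+1}$ is a summand of the cokernel of $Q_1\to Q_0$, which is $X_i$. Since $\tau_2^-X_0=0$, we get $\tau_2^-M\in\add M$.

We have $\Hom_\Lambda(Y,\nu Q)\cong D\Hom_\Lambda(Q,Y)$ for $Q$ projective. So \eqref{eq begin inj} yields the higher Auslander--Reiten formula of \cite{Iya07a},
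\[
  \Ext^1_\Lambda(Y,X_{i+1})\cong D\Ext^1_\Lambda(X_i,Y).
\]
Put $e(i,j)=\dim\Ext^1_\Lambda(X_i,X_j)$. Then $e(i,j)=e(j,i+1)$ for $i\leq3$, while $e(4,j)=0$. Descending induction on $i+j$ shows that every $e(i,j)$ is zero.
\end{proof}

\begin{lemma}\label{lem radical}
There is an exact sequence
\[
  0\to X_2\oplus\Lambda\to X_1\oplus X_1\to J\to0 .
\]
\end{lemma}

\begin{proof}
The defining relations of $\Lambda$ are $a\cdot a=0$ and $b^2\cdot a+c\cdot b=0$. By \eqref{eq X1} they give maps $f,f'\colon X_1\to J$ with
\[
  f(u_1)=a,\quad f(u_2)=0,\qquad f'(u_1)=b^2,\quad f'(u_2)=c .
\]
The elements $a$ and $c$ generate $J$. So $(f,f')\colon X_1\oplus X_1\to J$ is surjective, and its kernel $N$ has dimension $11$. Projection to the second summand gives an exact sequence
\begin{equation}\label{eq N}
  0\to\ker f\to N\to(f')^{-1}(a\Lambda)\to0 .
\end{equation}

By \eqref{eq table}, the module $a\Lambda$ has the basis $a,b^2,s$ and $b\Lambda$ has the basis $b,ba,b^2,s$. By \eqref{eq X1},
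\[
  X_1/u_2\Lambda\cong\Lambda/a\Lambda,\qquad X_1/u_1\Lambda\cong\Lambda/b\Lambda .
\]
So $\dim u_2\Lambda=5$ and $\dim u_1\Lambda=6$.

The kernel of $f$ has dimension $8-3=5$ and contains $u_2$, so it equals $u_2\Lambda$. Since $u_2ba=-u_1a^2=0$, it is isomorphic to $\Lambda/ba\Lambda\cong X_2$.

The last term of \eqref{eq N} has dimension $6$. It contains $u_1$ because $b^2\in a\Lambda$. So it equals $u_1\Lambda$, which is free of rank one. Hence \eqref{eq N} splits and $N\cong X_2\oplus\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Proposition \ref{prop orbit} identifies the modules $\tau_2^jD\Lambda$ and shows that $\tau_2^5M=0$. By Lemmas \ref{lem precluster} and \ref{lem radical} and Theorem \ref{thm B}, the module $M$ is $2$-cluster tilting.

The modules $X_0,\ldots,X_3$ are not projective, since $\tau_2$ does not annihilate them. The module $X_0\cong D\Lambda$ is indecomposable, so every $X_j$ is indecomposable by Theorem \ref{thm Iyama}(c). They are pairwise non-isomorphic, because $5-j$ is the least power of $\tau_2$ which annihilates $X_j$.

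If $M'$ is any $2$-cluster tilting module, then $M\in\add M'$ by Theorem \ref{thm Iyama}(b). So $\Ext^1_\Lambda(M,M')=0$, and therefore $M'\in\add M$.
\end{proof}

\section{The Cartan determinant is not enough}\label{sec Cartan}

This section proves Theorem \ref{thm C}.

\begin{setup}
Let $H$ be the path algebra of a quiver of type $E_8$ in which every vertex is a sink or a source, and let $B=H\ltimes DH$ be its trivial extension. Let $N_m$ be the path algebra of the linearly oriented quiver with $m$ vertices, modulo all paths of length two.
\end{setup}

\begin{lemma}\label{lem E8}
The algebra $B$ is connected and symmetric. It has infinite global dimension and Cartan determinant one.
\end{lemma}

\begin{proof}
A trivial extension is symmetric and not semisimple, so it has infinite global dimension. It is connected because $H$ is. The Cartan matrix of $B$ is $C_H+C_H^T=2I+G$, where $G$ is the adjacency matrix of the graph $E_8$. Changing the signs of the basis vectors at the sinks turns this into $2I-G$. This is the Cartan matrix of the root system $E_8$, which has determinant one.
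\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
The algebra $N_{n+1}$ has one non-projective indecomposable injective module $I$ and one non-injective indecomposable projective module $P$. Both are simple. There is an exact sequence
\[
  0\to P\to Q_{n-1}\to\cdots\to Q_0\to I\to0
\]
in which the $Q_i$ are the indecomposable projective-injective modules. It shows that $M'=N_{n+1}\oplus I$ is $n$-rigid with $\tau_nI\cong P$ and $\tau_n^-P\cong I$. The endomorphism algebra of $M'$ is $N_{n+2}$.

Put $A=N_{n+1}\otimes_\K B$ and $M=M'\otimes_\K B$. The algebra $A$ is connected, and $M$ is basic. Since $DB\cong B$, the category $\add M$ contains $A$ and $DA$. The functor $-\otimes_\K B$ preserves minimal projective and minimal injective resolutions, and it commutes with the Nakayama functors. Hence
\[
  \Ext^i_A(M,M)\cong\Ext^i_{N_{n+1}}(M',M')\otimes_\K B,\qquad
  \tau_nM\cong P\otimes_\K B,\qquad \tau_n^-M\cong I\otimes_\K B .
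\]
So $M$ is $n$-precluster tilting and $\tau_n^2M=0$. The injective module $I\otimes_\K B$ has projective dimension $n$, so $A$ is not self-injective.

We have $\End_A(M)\cong N_{n+2}\otimes_\K B$. Its Cartan matrix is the Kronecker product of a unitriangular matrix with the Cartan matrix of $B$. By Lemma \ref{lem E8} it has determinant one. Projective modules over $N_{n+2}\otimes_\K B$ restrict to projective $B$-modules, and every $B$-module is a restriction. So $\End_A(M)$ has infinite global dimension. By Theorem \ref{thm Iyama}(a), the module $M$ is not $n$-cluster tilting.
\end{proof}

\section{Questions}\label{sec questions}

The first two problems are those of \cite{MO25} mentioned in the introduction. In all three, local algebras are assumed to have residue field $\K$.

\begin{problem}
Are there local algebras of arbitrarily large dimension which have an $n$-cluster tilting module for some $n\geq2$?
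\end{problem}

\begin{problem}
Is $\K$ the only commutative local algebra with an $n$-cluster tilting module for some $n\geq2$?
\end{problem}

\begin{problem}
The algebras in Theorem \ref{thm C} are not local. Over a local algebra, is a precluster tilting module cluster tilting whenever its endomorphism algebra has Cartan determinant one?
\end{problem}

\begin{thebibliography}{Iya07b}

\bibitem[IS18]{IS18}
O.~Iyama and \O.~Solberg,
\emph{Auslander--Gorenstein algebras and precluster tilting},
Adv. Math. \textbf{326} (2018), 200--240.

\bibitem[Iya07a]{Iya07a}
O.~Iyama,
\emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories},
Adv. Math. \textbf{210} (2007), 22--50.

\bibitem[Iya07b]{Iya07b}
O.~Iyama,
\emph{Auslander correspondence},
Adv. Math. \textbf{210} (2007), 51--82.

\bibitem[MO25]{MO25}
R.~Marczinzik and D.~Owens,
\emph{Cluster tilting modules for local algebras},
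arXiv:2505.12915.

\end{thebibliography}

\end{document}
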